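\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[all]{xy}

\DeclareMathOperator{\Frac}{Frac}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\IA}{\mathbb{I}_{\mathcal{A}}}
\newcommand{\ID}{\mathbb{I}_{\mathcal{D}}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Quantum canonical bases in type $A$\\ from the Pl\"ucker relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of Allegretti's theorems on the quantization of the duality maps for a cluster Poisson variety of type~$A$ and for its symplectic double. The proof realizes the Pl\"ucker coordinates as explicit polynomials in $q$-commuting variables for which the Pl\"ucker relation holds without any powers of~$q$.
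\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The cluster Poisson variety}

Let $\Sigma$ be an oriented disk with $N\geq3$ marked points on its boundary. Fock and Goncharov~\cite{IHES,dual} attach to $\Sigma$ a cluster Poisson variety $\mathcal{X}_\Sigma$, birational to the space of configurations of $N$ points on a projective line. They also define a set $\mathcal{A}_\Sigma(\Z^t)$ of laminations and a regular function $\IA(l)$ on $\mathcal{X}_\Sigma$ for each lamination~$l$. A triangulation of $\Sigma$ supplies coordinates $X_1,\dots,X_n$, where $n=N-3$. In these coordinates $\IA(l)$ is a Laurent polynomial with a \emph{highest term} $X_1^{h_1}\cdots X_n^{h_n}$: this monomial occurs with coefficient one, and no term contains $X_j$ to a power greater than~$h_j$.

The function field of $\mathcal{X}_\Sigma$ deforms to a skew field $\mathcal{X}_\Sigma^q$ in which $X_iX_j=q^{2\varepsilon_{ij}}X_jX_i$. It was conjectured in~\cite{ensembles} that the functions $\IA(l)$ deform along with it, and Allegretti proved this in the following form.

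\begin{theorem}[\cite{A}, Theorem~1.1]
\label{thm:X}
There exists a canonical map $\IA^q:\mathcal{A}_\Sigma(\Z^t)\to\mathcal{X}_\Sigma^q$ such that, for all laminations $l$, $l'$ and in the coordinates of every triangulation:
\begin{enumerate}
\item $\IA^q(l)$ is a Laurent polynomial in the $X_j$ over $\Z_{\geq0}[q,q^{-1}]$.
\item Setting $q=1$ in this Laurent polynomial gives $\IA(l)$.
\item $\IA^q(l)$ is fixed by the antiautomorphism $*$ with $*X_j=X_j$ and $*q=q^{-1}$.
\item If $\IA(l)$ has highest term $X_1^{h_1}\cdots X_n^{h_n}$, then $\IA^q(l)$ has highest term
\[
q^{-\sum_{i<j}\varepsilon_{ij}h_ih_j}X_1^{h_1}\cdots X_n^{h_n}.
\]
\item There is a finite expansion $\IA^q(l)\IA^q(l')=\sum_{l''}c^q(l,l';l'')\IA^q(l'')$ whose coefficients lie in $\Z[q,q^{-1}]$.
\end{enumerate}
\end{theorem}

The proof in~\cite{A} combines quantum cluster algebras~\cite{BZ}, Muller's skein algebra~\cite{Muller}, positivity of quantum $F$-polynomials~\cite{Tran}, and a description of $\mathbf{g}$-vectors from~\cite{MSW}. It works over $\Z[q^{\pm1/4}]$, and the fractional powers have to be removed afterwards. Ishibashi and Karuo~\cite{IK} later recovered the map from stated skein algebras and the quantum trace, and showed that the $c^q(l,l';l'')$ have nonnegative coefficients. A third route goes through quantum theta functions~\cite{DM,MQ}. The pentagon had been treated by hand in~\cite{Goncharov}.

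We give a proof that needs none of these theories. We take the classical formula $u_au_b(\zeta_b-\zeta_a)$ for a Pl\"ucker coordinate and read it in a ring of $q$-commuting variables. A short calculation shows that noncrossing chords then $q$-commute, while crossing chords satisfy the ordinary Pl\"ucker relation. Laurent positivity and the product formula each follow by applying this relation repeatedly. No root of $q$ is introduced, and the positivity of the $c^q(l,l';l'')$ comes at no extra cost. Beyond the classical theory needed to state the theorem, we use only elementary facts about polygons and the existence of fraction fields for rings of $q$-commuting variables~\cite{GW}.

Several ingredients have a history. Our relations are a twisted form of those of the skein algebra~\cite{Muller} and of the quantum Grassmannian of planes~\cite{GL}; see~\cite{LL} for cocycle twists of the latter. Sums of $q$-commuting variables are used in a similar way in Feigin's construction of lattice $W$-algebras~\cite{Pugay}. Uncrossing chords by induction on their total length is the classical straightening algorithm behind Kempe's basis theorem~\cite{HMSV}. Expansions of a single chord are known from~\cite{Schiffler} and, in noncommutative settings, from~\cite{Rupel,BR}. The definition of $\IA^q(l)$ as a normalized monomial, and the deduction of part~4 from parts~1--3, follow~\cite{A}. What we add is a model in which all of the required relations can be checked directly over $\Z[q,q^{-1}]$.

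\subsection{The symplectic double}

The symplectic double $\mathcal{D}_\Sigma$ of~\cite{dilog} has coordinates $X_j$, $B_j$, a projection $\pi$ to $\mathcal{X}_\Sigma$, and a quantization~$\mathcal{D}_\Sigma^q$. It has its own set $\mathcal{D}_\Sigma(\Z^t)$ of laminations, which receives a map $\varphi$ from $\mathcal{A}_\Sigma(\Z^t)$ and parametrizes rational functions $\ID(l)$~\cite{Dlam}. Our method also proves the second theorem of~\cite{A}.

\begin{theorem}[\cite{A}, Theorem~1.2]
\label{thm:D}
There exists a canonical map $\ID^q:\mathcal{D}_\Sigma(\Z^t)\to\mathcal{D}_\Sigma^q$ such that:
\begin{enumerate}
\item In the coordinates of every triangulation, $\ID^q(l)$ is a rational expression in the $X_j$ and $B_j$ over $\Z_{\geq0}[q,q^{-1}]$.
\item Setting $q=1$ in this expression gives $\ID(l)$.
\item For a $\Q$-algebra homomorphism $\pi^q$ that reduces to $\pi^*$ at $q=1$, the square
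\[
\xymatrix{
\mathcal{A}_\Sigma(\Z^t) \ar[r]^-{\IA^q} \ar[d]_{\varphi} & \mathcal{X}_\Sigma^q \ar[d]^{\pi^q} \\
\mathcal{D}_\Sigma(\Z^t) \ar[r]_-{\ID^q} & \mathcal{D}_\Sigma^q
}
\]
commutes.
\end{enumerate}
\end{theorem}

Fock and Goncharov represent the double by difference operators~\cite{dilog}. In the same spirit, we let it act on $\mathcal{X}_\Sigma^q$. Then $\ID^q(l)$ is the operator that divides by one monomial on the left and multiplies by another on the right.

\subsection{Organization}

Section~\ref{sec:varieties} fixes the definitions, and Section~\ref{sec:chords} constructs the algebra of chords and proves its two positivity properties. Theorem~\ref{thm:X} is proved in Section~\ref{sec:X} and Theorem~\ref{thm:D} in Section~\ref{sec:D}.

\section{Quantum cluster varieties of a disk}
\label{sec:varieties}

\subsection{Chords and triangulations}

Draw $\Sigma$ as a round disk and number the marked points $1,\dots,N$ clockwise. A \emph{chord} is a segment $ab$ joining marked points $a<b$. It is \emph{external} if these points are neighbors on the circle and \emph{internal} otherwise. Two chords \emph{cross} if they have the form $ac$ and $bd$ with $a<b<c<d$. A \emph{triangulation} is a maximal set $T$ of pairwise noncrossing chords, and $J_T$ is the set of its internal edges. Each $k\in J_T$ is a diagonal of a quadrilateral made of two triangles of~$T$. The \emph{flip} at $k$ replaces it by the other diagonal~$k'$, and flips connect any two triangulations.

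Let $E$ be the set of chords. The lattice $\Z^E$ has a basis $e_i$ ($i\in E$), and $\Z^T$ denotes the sublattice of vectors supported on~$T$. We write $v=v^+-v^-$ for the decomposition of a vector into positive and negative parts. Its \emph{degree} $\deg v\in\Z^N$ lists, for each marked point, the sum of the $v_i$ over the chords $i$ incident to that point.

The skew-symmetric matrix $(\varepsilon_{ij})_{i,j\in T}$ is defined by
\[
\varepsilon_{ab,ac}=\varepsilon_{ac,bc}=\varepsilon_{bc,ab}=1\quad\text{for each triangle $a<b<c$ of $T$},
\]
with $\varepsilon_{ij}=0$ when $i$ and $j$ are not sides of a common triangle. It depends only on $T$ and the orientation. For $j\in J_T$ put $x_j=\sum_{i\in T}\varepsilon_{ji}e_i$. If the quadrilateral around $j$ has vertices $a<b<c<d$, then
\begin{equation}
\label{eq:xi}
x_j=\begin{cases}\xi&\text{if }j=ac\\-\xi&\text{if }j=bd,\end{cases}
\qquad\text{where }\xi=e_{ad}+e_{bc}-e_{ab}-e_{cd}.
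\end{equation}
In particular, $\deg x_j=0$.

\subsection{Quantum tori and mutations}

Let $\mathcal{D}_T^q$ be the $\Q[q,q^{-1}]$-algebra with generators $X_j^{\pm1}$, $B_j^{\pm1}$ ($j\in J_T$) and relations
\[
X_iX_j=q^{2\varepsilon_{ij}}X_jX_i,\qquad B_iB_j=B_jB_i,\qquad X_iB_j=q^{2\delta_{ij}}B_jX_i,
\]
and let $\mathcal{X}_T^q$ be the subalgebra generated by the $X_j^{\pm1}$. Identifying $J_T$ with $\{1,\dots,n\}$, we write, for $\m\in\Z^n$ and $g\in\Z^T$,
\[
X^{\m}=q^{-\sum_{i<j}\varepsilon_{ij}m_im_j}X_1^{m_1}\cdots X_n^{m_n},\qquad B^g=\prod_{j\in J_T}B_j^{g_j},\qquad \widehat X_j=X_jB^{x_j}.
\]
The external coordinates of $g$ do not enter $B^g$.

If $T'$ is the flip of $T$ at $k$, the mutation $\mu:\Frac\mathcal{D}_{T'}^q\to\Frac\mathcal{D}_T^q$ is the isomorphism of skew fields given by
\begin{equation}
\label{eq:muX}
X_{k'}'\mapsto X_k^{-1},\qquad
X_i'\mapsto\begin{cases}
X_i(1+qX_k)&\text{if }\varepsilon_{ik}=-1\\
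X_i&\text{if }\varepsilon_{ik}=0\\
X_i(1+qX_k^{-1})^{-1}&\text{if }\varepsilon_{ik}=1,
\end{cases}
\end{equation}
\begin{equation}
\label{eq:muB}
B_{k'}'\mapsto\big(qX_kB^{x_k^+}+B^{x_k^-}\big)B_k^{-1}(1+q^{-1}X_k)^{-1},\qquad B_i'\mapsto B_i,
\end{equation}
where $i\neq k'$ and primes refer to~$T'$~\cite{dilog,A}. The skew fields $\mathcal{X}_\Sigma^q$ and $\mathcal{D}_\Sigma^q$ are obtained by identifying the $\Frac\mathcal{X}_T^q$, respectively the $\Frac\mathcal{D}_T^q$, along these maps.

\subsection{Laminations and the classical limit}

\begin{definition}
A vector $v\in\Z^E$ is \emph{noncrossing} if it is supported on some triangulation. It is \emph{admissible} if, in addition, $v_j\geq0$ for every internal chord~$j$. The set $\mathcal{A}_\Sigma(\Z^t)$ consists of the admissible vectors of degree zero. The set $\mathcal{D}_\Sigma(\Z^t)$ consists of the pairs $(v,v^\circ)$ of nonnegative noncrossing vectors of equal degree whose supports share no external chord. The map $\varphi$ is given by $\varphi(l)=(l^-,l^+)$.
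\end{definition}

Given $N$ generic vectors in a plane, let $\Delta_{ab}$ be the determinant of the $a$th and $b$th, and put $\Delta^v=\prod_i\Delta_i^{v_i}$. The classical coordinates and canonical functions are
\[
X_j=\Delta^{x_j},\qquad \IA(l)=\Delta^l;
\]
see~\cite{dual,Shen}. For the double, one takes a second such collection, with determinants $\Delta_{\circ,i}$ that agree with the $\Delta_i$ on external chords. Then~\cite{Dlam,A}
\[
B_j=\Delta_{\circ,j}/\Delta_j,\qquad \pi^*X_j=\widehat X_j=\Delta_\circ^{x_j},\qquad \ID(v,v^\circ)=\Delta_\circ^{v^\circ}/\Delta^v.
\]

\section{The algebra of chords}
\label{sec:chords}

\subsection{Definition and relations}

Let $R$ be the $\Q[q,q^{-1}]$-algebra with generators $u_1,\dots,u_N$, $y_1,\dots,y_{N-1}$ and relations
\[
u_au_b=u_bu_a,\qquad y_ay_b=q^2y_by_a\ \ (a<b),\qquad
u_ay_b=\begin{cases}q^{-1}y_bu_a&\text{if }a\leq b\\ q\,y_bu_a&\text{if }a>b.\end{cases}
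\]
As an iterated skew polynomial ring, $R$ has a basis of ordered monomials and is a Noetherian domain, so it has a skew field of fractions~$\mathcal{F}$~\cite{GW}. Let $*$ be the antiautomorphism of $\mathcal{F}$ that fixes the generators and inverts~$q$.

\begin{definition}
For each chord $ab$, put
\[
z_{ab}=y_a+y_{a+1}+\dots+y_{b-1},\qquad A_{ab}=u_au_bz_{ab}.
\]
\end{definition}

Write $[P]$ for $1$ or $0$ according as the statement $P$ is true or false, and define a skew-symmetric form on $\Z^E$ by $\lambda(e_{ab},e_{cd})=[b\leq c]-[d\leq a]$.

\begin{proposition}
\label{prop:relations}
Each $A_i$ is fixed by $*$. If $i$ and $j$ do not cross, then
\begin{equation}
\label{eq:commute}
A_iA_j=q^{-2\lambda(e_i,e_j)}A_jA_i.
\end{equation}
If $a<b<c<d$, then
\begin{equation}
\label{eq:plucker}
A_{ac}A_{bd}=A_{ab}A_{cd}+A_{bc}A_{ad}.
\end{equation}
\end{proposition}

\begin{proof}
If $Y$ is $z_{ab}$ or $A_{ab}$, the defining relations give
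\begin{equation}
\label{eq:u}
u_cY=q^{-1}Yu_c\quad(c\leq a),\qquad u_cY=qYu_c\quad(c\geq b).
\end{equation}
Thus $u_au_b$ commutes with $z_{ab}$. It follows that $*A_{ab}=A_{ab}$ and that $A_{ab}$ commutes with~$z_{ab}$. Moreover, $A_{ab}$ commutes with each $y_c$ that does not occur in $z_{ab}$, since moving $y_c$ past $u_au_b$ and past $z_{ab}$ produces the factors $q^{\pm2}$ and $q^{\mp2}$.

Up to interchanging them, two noncrossing chords $ab$ and $cd$ satisfy either $c\leq a<b\leq d$ or $b\leq c$. In both cases $A_{ab}$ commutes with $z_{cd}$, by the previous paragraph. By~\eqref{eq:u}, we have $u_cu_dA_{ab}=A_{ab}u_cu_d$ in the first case and $u_cu_dA_{ab}=q^2A_{ab}u_cu_d$ in the second. This proves~\eqref{eq:commute}.

For~\eqref{eq:plucker}, put $\alpha=z_{ab}$, $\beta=z_{bc}$, $\gamma=z_{cd}$, and $U=u_au_bu_cu_d$. Moving the $u$'s to the left by~\eqref{eq:u}, we find
\[
A_{ac}A_{bd}=U(q^{-2}\alpha+\beta)(\beta+\gamma),\quad
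A_{ab}A_{cd}=Uq^{-2}\alpha\gamma,\quad
A_{bc}A_{ad}=U\beta(\alpha+\beta+\gamma).
\]
The first is the sum of the other two because $q^{-2}\alpha\beta=\beta\alpha$.
\end{proof}

\subsection{Monomials}

For a noncrossing vector $v$, order the chords in any way and set
\[
A^v=q^{\sum_{i<j}\lambda(e_i,e_j)v_iv_j}\prod_iA_i^{v_i}\in\mathcal{F}.
\]
By~\eqref{eq:commute}, this is independent of the order and fixed by~$*$, and
\begin{equation}
\label{eq:weyl}
A^vA^w=q^{-\lambda(v,w)}A^{v+w}\qquad\text{for }v,w\in\Z^T.
\end{equation}
Suppose that $k$ and $k'$ cross, and let $\sigma$ and $\sigma'$ be the sums of the $e_i$ over the two pairs of opposite sides of the quadrilateral that they span. Relation~\eqref{eq:plucker}, or its image under~$*$, shows that
\begin{equation}
\label{eq:uncross}
A_kA_{k'}=q^rA^{\sigma}+q^sA^{\sigma'}\qquad\text{for some }r,s\in\Z.
\end{equation}
Note that $\sigma$, $\sigma'$, and $e_k+e_{k'}$ have the same degree.

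\begin{lemma}
\label{lem:independent}
For each triangulation $T$, the $A^v$ with $v\in\Z^T$ are linearly independent over $\Q[q,q^{-1}]$. So are the $A^v$ with $v$ admissible.
\end{lemma}

\begin{proof}
After multiplying a relation by a suitable monomial, we may assume that all of the vectors in it are nonnegative. Use the lexicographic order on monomials of $R$ with $y_1>y_2>\dots>u_N$. The leading monomial of $A^v$ is $\prod(u_au_by_a)^{v_{ab}}$, up to a power of~$q$. It records how many chords of $v$ begin at each marked point and how many end there.

These numbers determine~$v$. Indeed, let $b$ be the first point at which a chord ends, and let $a$ be the last point before $b$ at which a chord begins. Then $v_{ab}>0$, since otherwise a chord beginning at $a$ would cross a chord ending at~$b$. Subtract $e_{ab}$ and repeat. The leading monomials are therefore distinct.
\end{proof}

\subsection{Positivity}

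By a \emph{positive combination} we mean a finite linear combination over $\Z_{\geq0}[q,q^{-1}]$.

\begin{proposition}
\label{prop:laurent}
If $v$ is admissible and $T$ is any triangulation, then $A^v$ is a positive combination $\sum_gp_g(q)A^g$ of monomials with $g\in\Z^T$ and $\deg g=\deg v$. Moreover, $\Delta^v=\sum_gp_g(1)\Delta^g$.
\end{proposition}

\begin{proof}
Every external chord belongs to $T$, so by~\eqref{eq:weyl} it suffices to expand a single~$A_j$. We use induction on the number of edges of $T$ that cross~$j$. If there are none, then $j\in T$. Otherwise choose such an edge~$k$. By~\eqref{eq:uncross},
\[
A_j=A_k^{-1}\big(q^rA^\sigma+q^sA^{\sigma'}\big).
\]
A chord that crosses a side of the quadrilateral spanned by $j$ and $k$ must cross one of its diagonals. If the chord is in $T$, that diagonal is~$j$. Since $k$ crosses $j$ but none of the sides, each side crosses fewer edges of $T$ than $j$ does, and the induction hypothesis applies to it.

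For the last assertion, multiply the expansion by a monomial in $T$ to obtain an identity in~$R$, and set $q=1$. Then $A_{ab}$ becomes the determinant of $u_a(1,\zeta_a)$ and $u_b(1,\zeta_b)$, where $\zeta_a=y_1+\dots+y_{a-1}$. A generic collection of $N$ vectors has this form after a unimodular change of coordinates.
\end{proof}

\begin{proposition}
\label{prop:product}
If $v$ and $v'$ are admissible, then $A^vA^{v'}$ is a positive combination of monomials $A^w$ with $w$ admissible and $\deg w=\deg v+\deg v'$.
\end{proposition}

\begin{proof}
An external chord crosses nothing, so by~\eqref{eq:commute} the negative powers can be collected on the left and restored at the end. It remains to treat a word $A_{i_1}\cdots A_{i_m}$. If no two of its chords cross, it is a power of $q$ times a monomial. Otherwise choose two crossing letters that are as close together in the word as possible. The letters between them cross neither, so we can make the two adjacent at the cost of a power of~$q$.

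Now~\eqref{eq:uncross} gives a positive combination of two words with $m$ letters and the same degree. By the triangle inequality, the diagonals of a convex quadrilateral are together longer than either pair of opposite sides. The total Euclidean length of the chords has therefore decreased in both words. There are finitely many words with $m$ letters, so the process terminates.
\end{proof}

\section{Duality map for the Poisson variety}
\label{sec:X}

\subsection{Realization in the algebra of chords}

\begin{lemma}
\label{lem:dual}
We have $\lambda(x_j,v)=v_j$ for all $j\in J_T$ and $v\in\Z^T$.
\end{lemma}

\begin{proof}
In the notation of~\eqref{eq:xi}, the definition of $\lambda$ gives
\[
\lambda(\xi,e_{rs})=[b<s\leq c]-[b\leq r<c].
\]
This is $1$ for $rs=ac$ and $-1$ for $rs=bd$, so $\lambda(x_j,e_j)=1$. Any other edge of $T$ has both ends in one of the four closed arcs into which $a,b,c,d$ divide the circle. Both brackets equal $1$ for the arc from $b$ to~$c$, and both vanish for the other three arcs.
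\end{proof}

\begin{lemma}
\label{lem:lattice}
The $x_j$ ($j\in J_T$) form a basis of the lattice of vectors of degree zero in $\Z^T$.
\end{lemma}

\begin{proof}
They are independent by Lemma~\ref{lem:dual}. Let $v\in\Z^T$ have degree zero. If $N=3$, then $v=0$. If $N>3$, choose a triangle of $T$ with two external sides $i$, $i'$ and third side~$j$. The degree at the common vertex of $i$ and $i'$ gives $v_i=-v_{i'}$, while $x_j$ has coordinates $\pm1$ and $\mp1$ on these sides. Subtracting a multiple of $x_j$ leaves a vector of degree zero on the polygon with this triangle removed, and we conclude by induction on~$N$.
\end{proof}

Lemma~\ref{lem:dual} gives $\lambda(x_i,x_j)=-\varepsilon_{ij}$. By~\eqref{eq:weyl}, there is thus a homomorphism $\mathcal{X}_T^q\to\mathcal{F}$ with
\begin{equation}
\label{eq:embed}
X^{\m}\mapsto A^{\sum_jm_jx_j}.
\end{equation}
It is injective by Lemmas~\ref{lem:independent} and~\ref{lem:lattice}, so it extends to $\Frac\mathcal{X}_T^q$.

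\begin{proposition}
\label{prop:flip}
The embeddings~\eqref{eq:embed} are compatible with the mutations~\eqref{eq:muX}. They therefore identify $\mathcal{X}_\Sigma^q$ with a skew subfield of~$\mathcal{F}$.
\end{proposition}

\begin{proof}
Let $T'$ be the flip of $T$ at~$k$. For $g\in\Z^T$ with $g_k=0$, we claim that
\begin{equation}
\label{eq:exchange}
A^{g+e_{k'}}=A^{g-e_k+x_k^-}+A^{g-e_k+x_k^+}.
\end{equation}
By~\eqref{eq:weyl} and~\eqref{eq:uncross}, this holds up to a power of $q$ in front of each term on the right. All three monomials are fixed by~$*$, and the two on the right are linearly independent, so both powers are trivial.

By~\eqref{eq:xi}, we have $x'_{k'}=-x_k$, and so $X'_{k'}=X_k^{-1}$. Let $i\neq k$ be an internal edge. If $\varepsilon_{ik}=0$, then $x_i'=x_i$. If $\varepsilon_{ik}=-1$, then $i$ is a side of the quadrilateral around~$k$, and $x_k^-=e_s+e_{s'}$ where $s$ and $s'$ are the sides adjacent to~$i$. Name them so that the flip replaces the triangle with sides $i,k,s$ by the triangle with sides $i,k',s'$. The first contributes $e_s-e_k$ to $x_i$, and the second contributes $e_{k'}-e_{s'}$ to~$x_i'$. Hence $x_i'=(x_i+e_k-x_k^-)+e_{k'}$, and~\eqref{eq:exchange} gives
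\[
X_i'=A^{x_i}+A^{x_i+x_k}=X_i(1+qX_k).
\]
Finally, if $\varepsilon_{ik}=1$, then $\varepsilon'_{ik'}=-1$, and the case just treated, with $T$ and $T'$ interchanged, gives $X_i=X_i'(1+qX_k^{-1})$.
\end{proof}

\subsection{Construction of the map}

\begin{definition}
For $l\in\mathcal{A}_\Sigma(\Z^t)$, put $\IA^q(l)=A^l$.
\end{definition}

Choose a triangulation supporting~$l$. By Lemma~\ref{lem:lattice}, we have $l=\sum_jm_jx_j$ for a unique~$\m$, and $\IA^q(l)=X^{\m}$ in the coordinates of this triangulation. Hence $\IA^q(l)$ lies in $\mathcal{X}_\Sigma^q$. The definition involves no triangulation, and the description as $X^{\m}$ involves no numbering of the marked points, so the map is canonical. The latter description also shows that it is the map of~\cite{A}.

\subsection{Properties}

\begin{proof}[Proof of Theorem~\ref{thm:X}]
1. Fix any triangulation~$T$. By Proposition~\ref{prop:laurent}, $A^l$ is a positive combination of monomials $A^g$ with $g\in\Z^T$ of degree zero. By Lemma~\ref{lem:lattice}, this says that
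\[
\IA^q(l)=\sum_{\m}p_{\m}(q)X^{\m},\qquad p_{\m}\in\Z_{\geq0}[q,q^{-1}].
\]

2. This is the last assertion of Proposition~\ref{prop:laurent}.

3. The antiautomorphism $*$ of $\mathcal{F}$ inverts $q$ and fixes every monomial $A^v$. In particular, it fixes each $X_j$ and it fixes $A^l$.

4. By positivity, $p_{\m}$ is nonzero exactly when $p_{\m}(1)$ is, so the same exponents occur in $\IA^q(l)$ and $\IA(l)$. For the highest exponent $\mathbf{h}$ we have $p_{\mathbf{h}}(1)=1$, and so $p_{\mathbf{h}}$ is a power of~$q$. Part~3 gives $p_{\mathbf{h}}(q^{-1})=p_{\mathbf{h}}(q)$. Hence $p_{\mathbf{h}}=1$ and the highest term is~$X^{\mathbf{h}}$.

5. This is the degree zero case of Proposition~\ref{prop:product}. The coefficients lie in $\Z_{\geq0}[q,q^{-1}]$, and they are unique by Lemma~\ref{lem:independent}.
\end{proof}

\section{Duality map for the symplectic double}
\label{sec:D}

\subsection{Realization by operators}

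Let $\mathcal{G}_T\subset\Frac\mathcal{D}_T^q$ be the ring of finite sums $\sum_gf_gB^g$ with $g\in\Z^{J_T}$ and $f_g\in\mathcal{X}_\Sigma^q$. The coefficients $f_g$ are unique, as one sees by clearing denominators on the left. For any $g\in\Z^T$, Lemma~\ref{lem:dual} gives
\[
A^{-g}X_jA^g=q^{-2g_j}X_j=B^gX_jB^{-g}.
\]
It follows that $\mathcal{G}_T$ acts on $\mathcal{X}_\Sigma^q$, with the coefficients acting by left multiplication and with
\[
B^g\cdot f=A^{-g}fA^g.
\]
The action is faithful. Indeed, if $\sum_gf_gB^g$ annihilates every $X^{\m}$, then $\sum_gq^{-2g\cdot\m}f_g=0$ for all~$\m$, and distinct characters of $\Z^n$ are linearly independent over $\Q(q)$.

For a Laurent polynomial $F=\sum_{\m}p_{\m}X^{\m}$, put
\[
\widehat F=\sum_{\m}p_{\m}X^{\m}B^{\sum_jm_jx_j}.
\]
This extends the notation $\widehat X_j$. By~\eqref{eq:embed}, $\widehat F$ acts as right multiplication by~$F$.

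\begin{proposition}
\label{prop:operators}
Let $T'$ be the flip of $T$ at $k$. If $D\in\mathcal{G}_T$ and $D'\in\mathcal{G}_{T'}$ act by the same operator, then $\mu(D')=D$.
\end{proposition}

\begin{proof}
Put $g=x_k^--e_k$ and $B'=B'_{k'}$. Since $g_k=-1$, formula~\eqref{eq:exchange} gives $A_{k'}=A^g(1+qX_k)$. As $X_k$ commutes with $\widehat X_k$, formula~\eqref{eq:muB} can be rewritten as
\[
\mu(B')=(1+q\widehat X_k)B^g(1+q^{-1}X_k)^{-1}=(1+qX_k)^{-1}(1+q\widehat X_k)B^g.
\]
This element of $\mathcal{G}_T$ sends $f$ to $(1+qX_k)^{-1}A^{-g}fA^g(1+qX_k)=A_{k'}^{-1}fA_{k'}$, just as $B'$ does.

Consequently, if an element of $\mathcal{G}_{T'}$ contains no negative power of~$B'$, its image under $\mu$ lies in $\mathcal{G}_T$ and acts by the same operator. Apply this to $(B')^sD'$ for large~$s$. By faithfulness, $\mu(B')^s\mu(D')=\mu(B')^sD$, and we cancel $\mu(B')^s$.
\end{proof}

Thus an operator on $\mathcal{X}_\Sigma^q$ that is represented in every $\mathcal{G}_T$ defines an element of $\mathcal{D}_\Sigma^q$.

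\subsection{Construction of the map}

\begin{definition}
For $l=(v,v^\circ)\in\mathcal{D}_\Sigma(\Z^t)$, let $\ID^q(l)$ be the operator $f\mapsto A^{-v}fA^{v^\circ}$.
\end{definition}

Given a triangulation $T$, let $g\in\Z^T$ be any exponent in the expansion of~$A^v$. By Proposition~\ref{prop:laurent} and Lemma~\ref{lem:lattice}, we have $A^v=A^gF$ and $A^{v^\circ}=A^gF^\circ$, where $F$ and $F^\circ$ are Laurent polynomials in the $X_j$ over $\Z_{\geq0}[q,q^{-1}]$. The operator is then $f\mapsto F^{-1}A^{-g}fA^gF^\circ$, so
\begin{equation}
\label{eq:formula}
\ID^q(l)=F^{-1}\,\widehat{F^\circ}\,B^g\in\mathcal{G}_T.
\end{equation}
By Proposition~\ref{prop:operators}, this defines an element of $\mathcal{D}_\Sigma^q$.

To see that the map is canonical, we check that it does not depend on the numbering of the marked points. In a triangulation supporting $v^\circ$, we have $\ID^q(l)=(A^{-v}A^{v^\circ})B^{v^\circ}$, so it suffices to consider $A^{-v}A^{v^\circ}$. If $g,g'\in\Z^T$ and $g'-g=\sum_jm_jx_j$, then Lemma~\ref{lem:dual} gives
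\begin{equation}
\label{eq:ratio}
A^{-g}A^{g'}=q^{-\sum_jm_jg_j}X^{\m},
\end{equation}
and the right side makes no reference to the numbering. For $N\leq4$, the vectors $v$ and $v^\circ$ lie on a common triangulation, because for $N=4$ the degree determines $v_{13}-v_{24}$. For $N\geq5$, join their triangulations by flips, and carry along a vector that starts at~$v$. Before each flip at an edge~$k$, choose an internal side $j$ of the quadrilateral around~$k$, and add a multiple of $x_j$ to make the $k$th coordinate vanish. The new vector is supported on the next triangulation as well. In this way $A^{-v}A^{v^\circ}$ becomes a telescoping product of factors~\eqref{eq:ratio}, as required.

The same telescoping product identifies our element with the one denoted $[\mathcal{C}]^{-1}\otimes[\mathcal{C}^\circ]$ in~\cite{A}. The definition there carries an additional scalar factor, which is an integer power of $q$ and is trivial on the image of~$\varphi$. We have no need for this factor, and Theorem~\ref{thm:D} is insensitive to it.

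\subsection{Properties}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
1. This is~\eqref{eq:formula}.

2. At $q=1$, Proposition~\ref{prop:laurent} gives $F=\Delta^v/\Delta^g$ and $\widehat{F^\circ}=\Delta_\circ^{v^\circ}/\Delta_\circ^g$, while $B^g=\Delta_\circ^g/\Delta^g$. Hence~\eqref{eq:formula} becomes $\Delta_\circ^{v^\circ}/\Delta^v$.

3. For $F\in\mathcal{X}_T^q$, put $\pi^q(F)=\widehat{*F}$. This element acts by $f\mapsto f\,(*F)$, so by faithfulness $\pi^q$ is an injective $\Q$-algebra homomorphism. It therefore extends to $\Frac\mathcal{X}_T^q$. It sends $X_j$ to $\widehat X_j$ and reduces to $\pi^*$ at $q=1$. (It sends $q$ to $q^{-1}$, in accordance with the relation $\widehat X_i\widehat X_j=q^{-2\varepsilon_{ij}}\widehat X_j\widehat X_i$.) By~\eqref{eq:muX}, each coordinate of a flipped triangulation $T'$, or else its inverse, is a Laurent polynomial for both $T$ and~$T'$. Applying Proposition~\ref{prop:operators} to the images of these elements shows that $\pi^q$ is independent of~$T$.

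Now let $l\in\mathcal{A}_\Sigma(\Z^t)$. The vector $l^-$ is supported on external chords. By Lemmas~\ref{lem:dual} and~\ref{lem:lattice}, $A^{l^-}$ commutes with $\mathcal{X}_\Sigma^q$ and $\lambda(l,l^-)=0$, so that $A^{l^+}=A^lA^{l^-}$. Therefore $\ID^q(\varphi(l))$ is the operator
\[
f\mapsto A^{-l^-}fA^lA^{l^-}=fA^l.
\]
Since $A^l$ is a $*$-invariant Laurent polynomial, this is also the operator $\pi^q(\IA^q(l))$. By faithfulness, the two elements are equal.
\end{proof}

\end{document}
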